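\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Special orthogonal invariants]{Standard monomials, free bases \&
special orthogonal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SO_n(K)$ act diagonally on the sum $X$ of $m$ copies of $K^n$, where $K$
is algebraically closed of characteristic $\neq 2$. We give an elementary proof
of the theorem of Lakshmibai, Raghavan, Sankaran and Shukla that
$K[X]^{SO_n(K)}$ has a standard monomial basis and is Cohen-Macaulay. The basis
is obtained by determining the leading monomial of an arbitrary invariant.
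Cohen-Macaulayness is obtained by writing down a finite free basis over a
polynomial subalgebra. The first and second fundamental theorems are
consequences of the argument.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $\neq 2$, and let
$V=K^n$ carry a non-degenerate symmetric bilinear form. Put $X=V^{\oplus m}$,
$R=K[X]$ and $G=SO_n(K)$. Generators and standard monomials for $R^G$ go back
to De Concini and Procesi \cite{d-p} (see also \cite{ric}). The main theorem of
Lakshmibai, Raghavan, Sankaran and Shukla \cite{lrss} is that $R^G$ is
Cohen-Macaulay; in characteristic $0$, this is a case of \cite{h-r}. Their
proof passes through Schubert varieties in the Lagrangian Grassmannian,
deformations of doset algebras, Serre's criterion and Zariski's Main Theorem.

The goal of this paper is to prove that theorem, together with the standard
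monomial basis, for all $m,n\ge 1$, by comparing degrees of polynomials.

Other proofs are known, and they give more information on the singularities. In
positive characteristic, $R^G$ is $F$-regular: Hashimoto \cite{has} shows this
by good filtrations, and Conca, Singh and Varbaro \cite{csv} by viewing $R^G$
as a cyclic cover of a symmetric determinantal ring. The simplest proof known
to us, and the closest to ours, is that of Miyazaki \cite{miy}, which extends a
method of Bruns, R\"omer and Wiebe \cite{brw}. It uses the first fundamental
theorem and the straightening law of \cite{d-p} to identify an initial algebra
of $R^G$ with a normal semigroup ring. It then applies Hochster's theorem
\cite{hoc} that such rings are Cohen-Macaulay, and returns to $R^G$ by a flat
deformation.

We need none of these four ingredients. The only results we quote are the
Cauchy-Binet formula, and the fact that a ring which is finite and free over a
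polynomial $K$-subalgebra is Cohen-Macaulay. The proof has three steps:

\begin{itemize}
\item We show that the leading monomial of any invariant satisfies the
Gelfand-Tsetlin inequalities and a parity condition (cf.\ Proposition
\ref{lead}). All the inequalities come from a single substitution (cf.\ Lemma
\ref{shear}).

\item We observe that every such monomial leads exactly one standard monomial.
This gives \textbf{the standard monomial basis} of $R^G$ (cf.\ Theorem
\ref{basis}).

\item We take the coefficients $\theta_1,\dots,\theta_d$ of
\[
\det\bigl(\delta_{ij}+t^{\,m+1-i}\langle u_i,u_j\rangle\bigr)_{1\le i,j\le m}
=1+\theta_1t+\dots+\theta_dt^d,
\]
where $(u_1,\dots,u_m)\in X$, and an explicit finite set of standard monomials.
The products of the latter with the monomials in the $\theta_i$ are linearly
independent by a comparison of degrees, and they span $R^G$ by counting (cf.\
Proposition \ref{free}). This gives \textbf{Cohen-Macaulayness} (cf.\ Theorem
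\ref{main}).
\end{itemize}

As a by-product, we recover \textbf{the first and second fundamental theorems}
(cf.\ Theorem \ref{present}); they play no role in the third step.

Several of the ideas are borrowed. The approach to orthogonal invariants
through leading monomials and plane rotations is Richman's \cite{ric}; see the
account in \cite[\S3]{miy}, where the same family of rotations appears. The
leading monomials of standard monomials are computed as in \cite{brw,miy}. In
the third step, rank sums serve as parameters as in the theory of Hodge
algebras \cite{d-e-p}. The sorting of patterns is that of Stanley's
$P$-partitions \cite{sta}, and our free basis is modelled on the descent basis
of Garsia and Stanton \cite{g-s} (see also \cite{abr}). Valuations indexed by
maximal chains occur in the work of Fang and Littelmann \cite{f-l}. What we add
is the short proof of Proposition \ref{lead}, and the observation (cf.\ Lemma
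\ref{degrees}) that the descent construction can be carried out in $R^G$
itself, with no knowledge of its relations.

The paper is arranged as follows. In \S\ref{prelim}, we fix notation and a
monomial order. In \S\ref{action}, we find the leading monomial of an
invariant. In \S\ref{algebra}, we deduce the basis and the presentation of
$R^G$. In \S\ref{cohen}, we construct the free basis.

\section{Preliminaries}\label{prelim}

In this section, we introduce the basic invariants and encode monomials by
arrays of integers. Throughout, $\NN=\{0,1,2,\dots\}$.

\subsection{The functions $p(A,B)$ and $u(I)$}
Choose an orthonormal basis of $V$, and write a point of $X$ as the $m\times n$
matrix with rows $u_1,\dots,u_m$. Then $R$ is the polynomial ring in the
entries of the generic matrix $U=(x_{ij})$, and $g\in G$ acts by the
substitution $U\mapsto Ug$.

Let $I(r,m)$ be the set of tuples $A=(a_1,\dots,a_r)$ with
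$1\le a_1<\dots<a_r\le m$. We call $\#A=r$ the \emph{size} of $A$. Order
$P=\bigcup_{r=1}^n I(r,m)$ by
\[
A\ge B\iff \#A\le\#B\ \text{ and }\ a_j\ge b_j\text{ for all }j\le\#A .
\]
For $A,B\in P$ of size $r$ and $J\in I(r,n)$, let $[A|J]$ be the minor of $U$
with rows $A$ and columns $J$. Let $p(A,B)$ be the minor of
$U\,{}^tU=(\langle u_i,u_j\rangle)$ with rows $A$ and columns $B$. By the
Cauchy-Binet formula,
\begin{equation}\label{binet}
p(A,B)=\sum_{J\in I(r,n)}[A|J]\,[B|J].
\end{equation}
For $I\in I(n,m)$, let $u(I)=[I|1,\dots,n]$. The $p(A,B)$ and the $u(I)$ lie in
$R^G$. (Any other basis of $V$ gives the same $u(I)$ up to a common non-zero
scalar.)

\subsection{The array of a monomial}\label{order}
A \emph{cell} is a pair $(k,j)$ with $1\le k\le m$, $1\le j\le n$. An
\emph{array} is a function $s$ from the cells to $\NN$; by convention,
$s(0,j)=0$. The array of the monomial $\prod x_{ij}^{e_{ij}}$ is
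\[
s(k,j)=e_{1j}+\dots+e_{kj}.
\]
It determines the monomial, and arrays add when monomials are multiplied.

\medskip\noindent\textbf{The weight:} The \emph{weight} of a monomial is the
sum $|s|$ of the entries of its array. Thus $x_{ij}$ has weight $m+1-i$. This
is a grading of $R$ which has finite-dimensional components and is preserved by
$G$. The $[A|J]$, $p(A,B)$ and $u(I)$ are homogeneous for it.

\medskip\noindent\textbf{The leading array:} Compare arrays lexicographically,
reading the rows from the last to the first, and each row from left to right.
This is a well-ordering compatible with addition. For $0\ne f\in R$, let
$\ell(f)$ be the largest array of a monomial of $f$; that monomial is the
\emph{leading monomial}. We have $\ell(fg)=\ell(f)+\ell(g)$.

Since $s(k-1,j)=s(k,j)-e_{kj}$, the leading monomial is found by the following
rule. First keep the terms of $f$ whose \emph{column degrees}
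$(s(m,1),\dots,s(m,n))$ are lexicographically largest. Then run through the
variables in the order
\begin{equation}\label{list}
x_{m1},\dots,x_{mn},\ x_{m-1,1},\dots,x_{m-1,n},\ \dots,\ x_{11},\dots,x_{1n},
\end{equation}
keeping each time the terms in which the current variable has the least
exponent.

\subsection{Diagrams and patterns}
The \emph{diagram} of $A=(a_1,\dots,a_r)\in P$ is the set of cells
\[
D(A)=\{(k,j)\mid j\le r,\ k\ge a_j\}.
\]
It has $\rho(A):=\sum_j(m+1-a_j)$ elements. Its indicator function $\chi_A$ is
the array of $x_A:=x_{a_11}\cdots x_{a_rr}$. Note that $A\ge B$ if and only if
$D(A)\subseteq D(B)$.

\begin{defn}
An array $s$ is a \emph{(Gelfand-Tsetlin) pattern} if, for $1\le k\le m$,
\begin{equation}\label{gt}
s(k-1,j)\le s(k,j)\quad(j\le n),\qquad s(k,j+1)\le s(k-1,j)\quad(j<n).
\end{equation}
We denote by $\Gamma$ the set of patterns with
$s(m,1)\equiv\dots\equiv s(m,n)\pmod 2$.
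\end{defn}

\begin{lem}\label{chain}
The map $(C_1,\dots,C_l)\mapsto\chi_{C_1}+\dots+\chi_{C_l}$ is a bijection from
the set of chains $C_1\ge\dots\ge C_l$ in $P$ $(l\ge0)$ onto the set of
patterns. The diagrams of the chain attached to $s$ are the non-empty level
sets $\{s\ge c\}$, $c\ge1$.
\end{lem}

\begin{proof}
Consider first an array with values in $\{0,1\}$. The first inequality in
\eqref{gt} says that each column $j$ is either zero or the indicator of an
interval $a_j\le k\le m$. The second says that if column $j+1$ is non-zero,
then so is column $j$, and $a_j<a_{j+1}$. So the non-zero patterns with values
in $\{0,1\}$ are the $\chi_A$.

Sums of patterns are patterns, and so are the indicators of the level sets of a
pattern. Finally, an array is in exactly one way a sum of indicators of nested
non-empty sets, namely its level sets.
\end{proof}

\section{$SO_n(K)$ actions}\label{action}

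In this section, we show that the leading array of an invariant lies in
$\Gamma$.

\subsection{A lemma on shears}

\begin{lem}\label{shear}
Let $h\neq0$ be a polynomial in $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$
over a commutative ring, homogeneous of degree $\alpha$ in $x$ and of degree
$\beta$ in $y$. If $h(x,x+y)=h(x,y)$, then $\beta\le\alpha$.
\end{lem}

\begin{proof}
The invertible substitution $x\mapsto x-y$ gives $h(x-y,x)=h(x-y,y)\neq0$.
Every monomial of the first expression has degree $\ge\beta$ in $x$, and every
monomial of the second has degree $\le\alpha$ in $x$.
\end{proof}

\subsection{The leading array of an invariant}

\begin{prop}\label{lead}
If $0\ne f\in R^G$, then $\ell(f)\in\Gamma$.
\end{prop}

\begin{proof}
Let $s=\ell(f)$. The first inequality in \eqref{gt} holds for the array of any
monomial. Fix $j<n$, denote columns $j$ and $j+1$ of $U$ by $x$ and $y$, and
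omit the other columns from the notation.

\smallskip\noindent\textbf{Parity.} The rotations
$(x,y)\mapsto(ax-by,\,bx+ay)$, $a^2+b^2=1$, belong to $G$. They preserve the
total degree in $(x,y)$ and the degree in each other column. Hence they fix the
sum $f_0$ of those terms of $f$ for which these degrees are the same as for the
leading monomial. Taking $(a,b)=(-1,0)$, we see that $s(m,j)+s(m,j+1)$ is even,
say equal to $2N$.

\smallskip\noindent\textbf{From rotations to a shear.} Take $a=(1+t^2)^{-1/2}$
and $b=ta$. By homogeneity, $f_0(x-ty,\,tx+y)=(1+t^2)^Nf_0(x,y)$. This holds
for infinitely many $t\in K$, hence identically in $t$. Replacing $y$ by $ty$,
we get
\begin{equation}\label{rot}
f_0\bigl(x-t^2y,\;t(x+y)\bigr)=(1+t^2)^Nf_0(x,ty).
\end{equation}
Let $f_1$ be the sum of the terms of $f$ having the same column degrees as the
leading monomial. The terms of $f_0-f_1$ have smaller degree in $x$ than $f_1$,
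and therefore larger degree in $y$. So the coefficients of $t^{s(m,j+1)}$ in
\eqref{rot} give
\[
f_1(x,x+y)=f_1(x,y).
\]

\smallskip\noindent\textbf{The inequalities.} Fix $k$. Starting from $f_1$, run
through the list \eqref{list}. At each variable, divide the polynomial by the
largest possible power of that variable, and then set the variable equal to
$0$. Stop at $x_{kj}$, after the division but before setting $x_{kj}=0$, and
call the result $h$. It is non-zero.

At every stage, the polynomial is fixed by the substitution which sends
$x_{i,j+1}$ to $x_{i,j+1}+x_{ij}$ whenever $x_{ij}$ has not yet been set to
$0$, and which fixes the other remaining variables. Indeed, this is true of
$f_1$. Since $x_{ij}$ precedes $x_{i,j+1}$ in \eqref{list}, the substitution
always fixes the first remaining variable. Hence invariance survives both
dividing by that variable and setting it to $0$.

Thus $h$ is fixed by $y\mapsto x+y$, where now $x=(x_{1j},\dots,x_{kj})$ and
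$y=(x_{1,j+1},\dots,x_{k,j+1})$. By the rule in \S\ref{order}, the powers we
have divided by are those occurring in the leading monomial of $f$. So $h$ is
homogeneous of degree $s(k-1,j)$ in $x$ and of degree $s(k,j+1)$ in $y$. Lemma
\ref{shear} gives $s(k,j+1)\le s(k-1,j)$.
\end{proof}

\section{The algebra $R^G$}\label{algebra}

In this section, we match $\Gamma$ with the standard monomials of \cite{lrss},
and deduce a basis and a presentation for $R^G$.

\subsection{A standard monomial basis}

\begin{defn}
The \emph{generators} are the $p(A,B)$ with $A\ge B$, $\#A=\#B<n$, and the
$u(I)$ with $I\in I(n,m)$. A formal product of generators (possibly empty) is a
\emph{standard monomial} if it can be written as
\[
p(A_1,B_1)\cdots p(A_q,B_q)\,u(I_1)\cdots u(I_l),\quad
A_1\ge B_1\ge\dots\ge A_q\ge B_q\ge I_1\ge\dots\ge I_l .
\]
\end{defn}

\begin{lem}\label{bij}
For each $s\in\Gamma$, there is exactly one standard monomial $F_s$ with
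$\ell(F_s)=s$, and every standard monomial arises in this way.
\end{lem}

\begin{proof}
Let $A\in P$ have size $r$. Applied to row $a_r$ of $[A|1,\dots,r]$, the rule
in \S\ref{order} keeps $x_{a_rr}\,[a_1,\dots,a_{r-1}|1,\dots,r-1]$. By
induction, the leading monomial of $[A|1,\dots,r]$ is $x_A$. In \eqref{binet},
the largest column degrees occur only for $J=(1,\dots,r)$. Hence
\[
\ell(p(A,B))=\chi_A+\chi_B,\qquad \ell(u(I))=\chi_I .
\]
The leading array of a standard monomial is therefore the pattern of its chain
$A_1\ge B_1\ge\dots\ge I_l$.

Sizes increase weakly along a chain. So a chain comes from a standard monomial,
and then from only one, if and only if it has an even number of members of each
size $r<n$. For the chain with pattern $s$, this number is $s(m,r)-s(m,r+1)$.
Now apply Lemma \ref{chain}.
\end{proof}

Together with Proposition \ref{lead}, this yields

\begin{thm}\label{basis}
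The standard monomials $F_s$, $s\in\Gamma$, form a $K$-basis of $R^G$.
\end{thm}

\begin{proof}
They are linearly independent, since their leading arrays are distinct. Let
$0\neq f\in R^G$. Then $s=\ell(f)$ lies in $\Gamma$. For a suitable $c\in K$,
the invariant $f-cF_s$ is zero or has a smaller leading array, and we conclude
by induction.
\end{proof}

\subsection{Straightening relations}
This subsection is not used in \S\ref{cohen}. The \emph{straightening relation}
of a non-standard product of two generators is its expansion in the basis of
Theorem \ref{basis}.

\begin{thm}\label{present}\textbf{Generators and relations:}
\begin{enumerate}
\item \textup{(First fundamental theorem)} The generators $p(A,B)$, $u(I)$
generate $R^G$ as a $K$-algebra.
\item \textup{(Second fundamental theorem)} The straightening relations
generate the ideal of all relations among them.
\end{enumerate}
\end{thm}

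\begin{proof}
Assertion (1) is contained in Theorem \ref{basis}. For (2), it suffices to show
that, modulo the straightening relations, every formal product $M$ of
generators is a linear combination of standard monomials. We use induction on
$\ell(M)$.

Define the size of a generator to be that of its index tuples, and write
$M=g_1\cdots g_q$ with weakly increasing sizes. Say that a pair of generators
$(g,h)$ is \emph{in order} if the last index tuple of $g$ is $\ge$ the first
one of $h$. If $M$ is not standard, some pair $(g,h)=(g_i,g_{i+1})$ is not in
order. Put $s=\ell(g)+\ell(h)$. The number of factors of $F_s$ of a given size
is additive in $s$, by the count in the proof of Lemma \ref{bij} (for size $n$,
it is $s(m,n)$). Hence $F_s=g'h'$, where $(g',h')$ is in order and has the same
sizes as $(g,h)$.

Modulo the relations, $gh$ is a multiple of $g'h'$ plus a combination of
products with smaller leading arrays. By the induction hypothesis, it is
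therefore enough to treat the product obtained from $M$ on replacing $(g,h)$ by
$(g',h')$.

Let $c\in\{1,2\}$ be the number of index tuples of $h$. By Lemma \ref{chain},
we have $\ell(h')=\min(s,c)\ge\ell(h)$, cell by cell. Equality would force
$h'=h$ and $g'=g$, so $|\ell(h')|>|\ell(h)|$. Thus the replacement preserves
$q$ and $\ell(M)$, and increases $\sum_i i\,|\ell(g_i)|$. This sum is at most
$q\,|\ell(M)|$, so finitely many replacements lead to a standard monomial.
\end{proof}

\begin{rem}
The standard monomials in the expansion of $gh$ have the same total degree as
$gh$ and the same sign under a reflection. They have no more index tuples than
$gh$, since the number of these is the first entry $s(m,1)$ of the leading
array. So the relations have the shapes $uu=\sum uu$, $pu=\sum pu$ and
$pp=\sum pp$, where on the right of the last one the factors
$p(\emptyset,\emptyset)=1$ and $p(I,J)=u(I)u(J)$ are allowed. These are the
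three families of \cite[\S4.2]{lrss}.
\end{rem}

\section{Cohen-Macaulayness of $R^G$}\label{cohen}

In this section, we exhibit $R^G$ as a finite free module over a polynomial
subalgebra.

Let $Q$ be the set of cells $(k,j)$ with $j\le k$. It is the largest diagram,
so all patterns vanish outside $Q$. Let $d=\#Q$; if $m\ge n$, then
$d=mn-\binom n2$. Set
\[
\theta_i=\sum_{A\in P,\ \rho(A)=i}p(A,A),\qquad 1\le i\le d .
\]
This is an invariant of weight $2i$. (Expanding the determinant of the
Introduction in principal minors gives the same $\theta_i$.)

\subsection{The degrees $v_w$}
A \emph{flag} is an enumeration $w=(w_1,\dots,w_d)$ of $Q$ such that each
initial segment $W_i=\{w_1,\dots,w_i\}$ is a diagram. A flag defines a
$\mathbb{Z}^d$-grading of $R$, in which the monomial with array $s$ has degree
$(s(w_1),\dots,s(w_d))$. Order $\mathbb{Z}^d$ lexicographically, and for
$f\neq0$, let $v_w(f)$ be the largest degree of a monomial of $f$.

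Since $R$ is a domain, $v_w(fg)=v_w(f)+v_w(g)$. The value of $v_w$ on a sum is
at most the largest of its values on the summands. If only one summand attains
that value, then the sum is non-zero and attains it too.

For a pattern $s$, let $\lambda(s)\in\NN^d$ be the list of its values on $Q$ in
weakly decreasing order. We say that $w$ \emph{sorts} $s$ if
$s(w_1)\ge\dots\ge s(w_d)$. Let $\omega_i=(1,\dots,1,0,\dots,0)\in\NN^d$, with
$i$ ones.

\begin{lem}\label{degrees}
Let $w$ be a flag.
\begin{enumerate}
\item $v_w(\theta_i)=2\omega_i$ for $1\le i\le d$.
\item For $s\in\Gamma$, we have $v_w(F_s)\le\lambda(s)$, with equality if and
only if $w$ sorts $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\in P$ and $i=\rho(A)$. A monomial of $[A|J]$ has weight $i$ and has
degree at most one in each column. So its array is the indicator of a set of
$i$ cells. Hence $v_w([A|J])\le\omega_i$, with equality if and only if one of
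these sets is $W_i$. Write $W_i=D(C)$. Then equality means that $x_C$ occurs in
$[A|J]$, that is, $A=C$ and $J=(1,\dots,\#A)$. In view of \eqref{binet}, it
follows that
\[
v_w(p(A,B))\le\omega_{\rho(A)}+\omega_{\rho(B)},\qquad
v_w(u(I))\le\omega_{\rho(I)},
\]
with equality if and only if the diagrams of the tuples involved are initial
segments of $w$. (There is no cancellation, as only one $J$ can attain the
bound.)

Exactly one summand of $\theta_i$ has $D(A)=W_i$, and (1) follows. If
$C_1\ge\dots\ge C_l$ is the chain of $s$, then
$\lambda(s)=\omega_{\rho(C_1)}+\dots+\omega_{\rho(C_l)}$. Moreover, $w$ sorts
$s$ if and only if the level sets $D(C_1),\dots,D(C_l)$ are all initial
segments of $w$. This gives (2).
\end{proof}

\subsection{Reduced patterns}
Order $Q$ totally by setting $(k,j)\prec(k',j')$ if $j<j'$, or if $j=j'$ and
$k>k'$. Compare enumerations of $Q$ lexicographically with respect to $\prec$.

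For a pattern $s$, let $w(s)$ be the list of the cells of $Q$ by decreasing
value of $s$, ties being listed in the order $\prec$. Thus $w(s)$ is the
\emph{first} enumeration that sorts $s$. Clearly, $\lambda(s)$ and $w(s)$
together determine $s$.

The enumeration $w(s)$ is a flag. Indeed, suppose that the cell on the left of
an inequality in \eqref{gt} lies in $Q$. Then the cell on the right lies in $Q$
and comes earlier for $\prec$, so it also comes earlier in $w(s)$. Hence the
indicators of the initial segments of $w(s)$ are patterns.

Now fix a flag $w$. Put $\epsilon_i=1$ if $i<d$ and $w_{i+1}\prec w_i$, and
$\epsilon_i=0$ otherwise. A pattern $s$ has $w(s)=w$ if and only if it
decreases weakly along $w$, and strictly at each step with $\epsilon_i=1$. So
the patterns with $w(s)=w$ are exactly the sums
\begin{equation}\label{cone}
s=\sum_{i=1}^dc_i\,\mathbf{1}_{W_i},\qquad c_i\in\NN,\quad c_i\ge\epsilon_i ,
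\end{equation}
and the $c_i$ are determined by $s$.

\begin{defn}
A pattern $s$ is \emph{reduced} if, in \eqref{cone} with $w=w(s)$, we have
$c_i\in\{\epsilon_i,\epsilon_i+1\}$ for all $i$. We denote by $\Gamma_0$ the
set of reduced patterns in $\Gamma$. It is finite and contains $0$.
\end{defn}

In \eqref{cone}, write $c_i=\bar c_i+2\mu_i$ with
$\bar c_i\in\{\epsilon_i,\epsilon_i+1\}$ and $\mu_i\in\NN$, and put
$\bar s=\sum\bar c_i\mathbf{1}_{W_i}$. Then $\bar s$ is reduced, and
\begin{equation}\label{split}
w(\bar s)=w(s),\qquad \lambda(s)=\lambda(\bar s)+2\sum_i\mu_i\omega_i .
\end{equation}
Since $s\equiv\bar s\pmod 2$, we have $s\in\Gamma$ if and only if
$\bar s\in\Gamma$. Letting $w$ vary, we see that $s\mapsto(\bar s,\mu)$ is a
bijection from $\Gamma$ onto $\Gamma_0\times\NN^d$.

\subsection{A free basis}

\begin{prop}\label{free}
The products $E_s=F_{\bar s}\,\theta_1^{\mu_1}\cdots\theta_d^{\mu_d}$,
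$s\in\Gamma$, form a $K$-basis of $R^G$.
\end{prop}

\begin{proof}
By Lemma \ref{degrees} and \eqref{split}, for every flag $w$ we have
$v_w(E_s)\le\lambda(s)$, with equality if and only if $w$ sorts $\bar s$. Since
$w(\bar s)=w(s)$, equality holds for $w=w(s)$ and fails for every earlier flag.

Consider a non-trivial linear combination of the $E_s$. Among the indices that
occur in it, keep those with the largest $\lambda$, and among these let $s$ be
the one with the earliest flag $w=w(s)$. For any other index $s'$ that occurs,
either $\lambda(s')<\lambda(s)$, or $\lambda(s')=\lambda(s)$ and $w$ is earlier
than $w(s')$. In both cases,
\[
v_w(E_{s'})<\lambda(s)=v_w(E_s).
\]
So the combination is non-zero, and the $E_s$ are linearly independent.

Both $E_s$ and $F_s$ are homogeneous of weight $|s|$. By Theorem \ref{basis},
the number of $E_s$ of a given weight is therefore the (finite) dimension of
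the corresponding component of $R^G$. Hence the $E_s$ span $R^G$.
\end{proof}

We arrive at the main theorem.

\begin{thm}\label{main}
The invariants $\theta_1,\dots,\theta_d$ are algebraically independent, and
$R^G$ is a free $K[\theta_1,\dots,\theta_d]$-module with the finite basis
$\{F_s\mid s\in\Gamma_0\}$. In particular, $K[X]^{SO_n(K)}$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
The $E_s$ with $\bar s=0$ are the monomials in the $\theta_i$. So algebraic
independence and freeness both follow from Proposition \ref{free} and the
bijection $\Gamma\to\Gamma_0\times\NN^d$. Thus $\theta_1,\dots,\theta_d$ is at
once a homogeneous system of parameters and a regular sequence in the
positively graded algebra $R^G$, which is therefore Cohen-Macaulay (cf.\
\cite[\S2.1]{b-h}).
\end{proof}

\begin{rem}
For $m=n=2$, there is a single flag. Writing $u=\det U$, we have
$\theta_1=\langle u_2,u_2\rangle$, $\theta_2=\langle u_1,u_1\rangle$,
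$\theta_3=u^2$, and the free basis is $1$, $\langle u_1,u_2\rangle$, $u$,
$\langle u_1,u_2\rangle u$.
\end{rem}

\begin{rem}
The applications in \cite[\S\S7,\,8]{lrss}, to moduli of rank $2$ bundles on a
curve and to the adjoint action of $SL_2(K)$, are derived there from the case
$n=3$ of Theorems \ref{basis}, \ref{present} and \ref{main}. We do not repeat
those derivations.
\end{rem}

\begin{thebibliography}{99}

\bibitem{abr} R.~M. Adin, F. Brenti and Y. Roichman, \emph{Descent
representations and multivariate statistics}, arXiv:math/0112073.

\bibitem{b-h} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{brw} W. Bruns, T. R\"omer and A. Wiebe, \emph{Initial algebras of
determinantal rings, Cohen-Macaulay and Ulrich ideals}, arXiv:math/0308066.

\bibitem{csv} A. Conca, A.~K. Singh and M. Varbaro, \emph{Invariant rings of
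the special orthogonal group have nonunimodal $h$-vectors}, arXiv:2406.14439.

\bibitem{d-e-p} C. De Concini, D. Eisenbud and C. Procesi, \emph{Hodge
algebras}, Ast\'erisque \textbf{91} (1982).

\bibitem{d-p} C. De Concini and C. Procesi, \emph{A characteristic free
approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{f-l} X. Fang and P. Littelmann, \emph{From standard monomial theory to
semi-toric degenerations via Newton-Okounkov bodies}, arXiv:1709.09734.

\bibitem{g-s} A.~M. Garsia and D. Stanton, \emph{Group actions on
Stanley-Reisner rings and invariants of permutation groups}, Adv. Math.
\textbf{51} (1984), 107--201.

\bibitem{has} M. Hashimoto, \emph{Good filtrations of symmetric algebras and
strong $F$-regularity of invariant subrings}, Math. Z. \textbf{236} (2001),
605--623.

\bibitem{hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen-Macaulay
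rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972),
318--337.

\bibitem{h-r} M. Hochster and J.~L. Roberts, \emph{Rings of invariants of
reductive groups acting on regular rings are Cohen-Macaulay}, Adv. Math.
\textbf{13} (1974), 115--175.

\bibitem{lrss} V. Lakshmibai, K.~N. Raghavan, P. Sankaran and P. Shukla,
\emph{Standard monomial bases, moduli spaces of vector bundles \& invariant
theory}, arXiv:math/0604321.

\bibitem{miy} M. Miyazaki, \emph{Doset Hibi rings with an application to
invariant theory}, arXiv:0901.1052.

\bibitem{ric} D.~R. Richman, \emph{The fundamental theorems of vector
invariants}, Adv. Math. \textbf{73} (1989), 43--78.

\bibitem{sta} R.~P. Stanley, \emph{Ordered structures and partitions}, Mem.
Amer. Math. Soc. \textbf{119} (1972).

\end{thebibliography}

\end{document}
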